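\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title[Minimal dilatations in the Goeritz groups]{The asymptotic behavior of the minimal pseudo-Anosov dilatations in the Goeritz groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Goeritz group of a Heegaard splitting of a compact orientable $3$-manifold $M$. It consists of the mapping classes of the Heegaard surface which extend over both sides. For every $M$, we determine the order of the minimal pseudo-Anosov entropy in this group as the splitting is stabilized to genus $g$. The order is $1/g$ if $\chi(M)=0$, in particular if $M$ is closed, and it is $(\log g)/g$ if $\chi(M)<0$. The same dichotomy holds for mapping class groups of compression bodies. We also prove that for every knot, the minimal entropy in the Goeritz group of an $n$-bridge sphere obtained by perturbation is comparable to $1/n$.
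\end{abstract}
\maketitle

\section{Introduction}

We write $\Sigma_g$ for the closed orientable surface of genus $g$ and $\Mod(\Sigma_g)$ for its mapping class group. Let $M$ be a compact, connected, orientable $3$-manifold with no sphere in its boundary. A Heegaard surface $S$ divides $M$ into two compression bodies, which are handlebodies when $M$ is closed. The {\it Goeritz group}
$$\G(M;S)\subset \Mod(S)$$
consists of the classes that extend over both of them. For each $g$ not less than the genus of $S$, stabilization produces a Heegaard surface $S_{(g)}$ of genus $g$, unique up to isotopy. In this way $M$ gives a sequence of subgroups $\G(M;S_{(g)})\subset\Mod(\Sigma_g)$. For large $g$ it depends only on $M$ and on how $S$ partitions $\partial M$.

Our subject is the least dynamical complexity in these groups. A pseudo-Anosov class $\phi$ has a dilatation $\lambda(\phi)>1$ and entropy $\log\lambda(\phi)$. If a subgroup $G$ contains pseudo-Anosov elements, then $\delta(G)$ denotes the least of their dilatations. For two positive sequences, $A\asymp B$ means that $A/B$ is bounded away from $0$ and $\infty$ for all large values of the index. Penner \cite{Penner} proved that every pseudo-Anosov class on a surface of genus $g$ with $n$ punctures satisfies
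\begin{equation}\label{eq_Penner}
\log\lambda(\phi)\ge \frac{\log 2}{12g+4n-12},
\end{equation}
and that $\log\delta(\Mod(\Sigma_g))\asymp 1/g$. Hirose and Kin start from the following question, which was also considered by Hironaka \cite{Hironaka}.

\begin{ques}[{\cite[Question~1.1]{HiKi}}]\label{ques_main}
For which subgroups $G_{(g)}\subset\Mod(\Sigma_g)$ is $\log\delta(G_{(g)})$ comparable to $1/g$?
\end{ques}

The Torelli groups are not examples \cite{FLM}. The hyperelliptic mapping class groups \cite{HK} and the handlebody groups \cite{Hironaka} are examples, and Hirose--Kin \cite{HiKi} proved that their intersections are too. Hirose--Iguchi--Kin--Koda \cite{HIKK} added the Goeritz groups of $S^3$ and $\R P^3$, by studying bridge spheres of the trivial knot and the Hopf link. We know of no earlier answer for a hyperbolic $3$-manifold, or for a compression body with interior boundary.

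Our main theorem answers Question~\ref{ques_main} for the Goeritz groups of all $3$-manifolds. There are exactly two kinds of behavior, and the Euler characteristic decides between them. Note that $\chi(M)\le0$, with equality exactly when $\partial M$ is empty or a union of tori.

\begin{thm}\label{thm_main}
For every Heegaard surface $S$ of every $M$ as above,
$$\log\delta(\G(M;S_{(g)}))\asymp
\begin{cases}
1/g & \text{if } \chi(M)=0,\\
(\log g)/g & \text{if } \chi(M)<0.
\end{cases}$$
\end{thm}

The implied constants depend on $(M,S)$. The second rate was discovered by Tsai \cite{Tsai} for surfaces of fixed genus with many punctures; see also Yazdi \cite{Yazdi}. Here it occurs on closed surfaces.

There is a companion theorem on punctured spheres. Let $S$ be a bridge sphere of a knot $K\subset S^3$, and let $S_{(n)}$ be the $n$-bridge sphere obtained from $S$ by perturbation. The Goeritz group $\G(K;S_{(n)})$ consists of the mapping classes of the $2n$-punctured sphere which extend over both trivial tangles.

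\begin{thm}\label{thm_knot}
For every bridge sphere $S$ of every knot $K$, we have $\log\delta(\G(K;S_{(n)}))\asymp 1/n$.
\end{thm}

The group $\G(K;S_{(n)})$ is an intersection of two conjugates of the Hilden group, and it lifts to the hyperelliptic handlebody group of genus $n-1$. So the asymptotic theorem of \cite{HiKi} follows from Theorem~\ref{thm_knot} applied to any one knot, though their explicit constant does not. The case of the trivial knot is due to \cite{HIKK}.

Theorem~\ref{thm_main} is a consequence of (\ref{eq_Penner}) and two propositions.

\begin{prop}\label{prop_upper}
There is a constant $c=c(M,S)$ such that, for all large $g$, the group $\G(M;S_{(g)})$ contains a pseudo-Anosov element $\phi$ with
\begin{enumerate}
\item $\log\lambda(\phi)\le c/g$ if $\chi(M)=0$;
\item $\log\lambda(\phi)\le c(\log g)/g$ if $\chi(M)<0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop_lower}
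Let $C$ be a compression body with exterior boundary $\Sigma_g$, whose interior boundary has $s$ components, one of them of genus $h\ge2$. If a pseudo-Anosov class $\phi\in\Mod(\Sigma_g)$ extends over $C$, then
$$\log\lambda(\phi)\ge\frac{1}{2s\cdot12^{2h}}\cdot\frac{\log(18g-18)}{18g-18}.$$
\end{prop}

Indeed, if $\chi(M)<0$, then one side of $S_{(g)}$ satisfies the hypothesis of Proposition~\ref{prop_lower}, with $s$ and $h$ independent of $g$. The propositions also settle Question~\ref{ques_main} for a single compression body.

\begin{cor}\label{cor_compression}
Fix a closed orientable surface $F$ without sphere components, possibly empty or disconnected. Let $G_{(g)}\subset\Mod(\Sigma_g)$ consist of the classes which extend over the genus $g$ compression body with interior boundary $F$. Then $\log\delta(G_{(g)})\asymp 1/g$ if $\chi(F)=0$, and $\log\delta(G_{(g)})\asymp(\log g)/g$ otherwise.
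\end{cor}

For the upper bound here, glue a handlebody to one such compression body and apply Proposition~\ref{prop_upper}.

We now describe the ideas. The obvious way to find small dilatations after stabilizing is to keep $S$ in place and let the new handles circulate on it. This gives Proposition~\ref{prop_upper}(2). By Proposition~\ref{prop_lower}, such a motion can never give the order $1/g$ when $S$ has genus at least $2$, even if $M$ is closed. To reach $1/g$ we have to move the entire Heegaard surface through $M$. We fold it into $2n$ pages around a braid axis and turn the pages a few at a time, so that the topology of $M$ is spread over about $n$ iterates. A second ring of handles, moving at a slightly different speed, adjusts the genus. One modification on a subsurface of bounded size then makes the map pseudo-Anosov. Composing a rotation with a map of small support is Penner's idea \cite{Penner}; see also \cite{Hironaka}. Rotations of open books appear as Goeritz elements in Johnson's work \cite{Johnson}.

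Proposition~\ref{prop_lower} rests on a forcing principle: a fixed point class of negative index on the interior boundary of a compression body forces one on the exterior boundary. Agol--Ren \cite{AR} compare dilatations under compression of surface homeomorphisms. A comparison of that kind cannot give our bound, since the map on the interior boundary may be the identity.

We determine orders of magnitude only. The exact limits for $\Mod(\Sigma_g)$ and for the hyperelliptic handlebody groups are not addressed.

Section~\ref{sec_prelim} contains background, a uniform criterion for being pseudo-Anosov, and an estimate for dilatations. Propositions~\ref{prop_upper} and \ref{prop_lower} are proved in Sections~\ref{sec_upper} and \ref{sec_lower}, and Theorem~\ref{thm_knot} in Section~\ref{sec_knot}.

\section{Preliminaries}\label{sec_prelim}

Maps are composed from right to left. A {\it curve} is an essential, non-peripheral simple closed curve, considered up to isotopy. We write $i(\cdot,\cdot)$ for geometric intersection number and $T_c$ for the Dehn twist about $c$.

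\subsection{Heegaard splittings and bridge spheres}\label{sub_heegaard}
A {\it compression body} $C$ is a connected orientable $3$-manifold obtained from $F\times[0,1]$ and some balls by attaching $1$-handles away from $F\times\{0\}$. Here $F$ is a closed surface without sphere components, possibly empty. The {\it interior boundary} is $\partial_-C=F\times\{0\}$, and the {\it exterior boundary} $\partial_+C$ is the rest of $\partial C$. A Heegaard splitting is a decomposition $M=C_0\cup_SC_1$ with $S=\partial_+C_0=\partial_+C_1$. By the Reidemeister--Singer theorem, two splittings that induce the same partition of $\partial M$ have a common stabilization; see \cite{Scharlemann}.

A {\it trivial handle} is a one-holed torus in $S$ containing curves $a$ and $b$ which meet once and bound disks in $C_0$ and $C_1$ respectively. Stabilization replaces a disk of $S$ by a trivial handle. Suppose that we stabilize at disjoint parametrized disks, and that a representative of an element of $\G(M;S)$ permutes these disks, respecting the parametrizations. Then it induces an element of the Goeritz group of the stabilized surface. To see this, extend it over $M$ as a product near $S$.

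A perturbation of a bridge sphere adds a cancelling pair of bridges. For a knot the result does not depend on where this is done, and any two bridge spheres have a common perturbation \cite{Birman,Hayashi}.

\subsection{Eyeglass twists}\label{sub_eyeglass}
Let $a,b\subset S$ be disjoint curves bounding disks in $C_0$ and $C_1$ respectively, and join them by an arc. A neighborhood of the union is a pair of pants, with a third boundary curve $c$. The {\it eyeglass twist} $T_cT_a^{-1}T_b^{-1}$ (cf.\ \cite{FS}) lies in $\G(M;S)$. Indeed, $T_a$ extends over $C_0$ as a disk twist. The pair of pants together with the disk bounded by $a$ gives an annulus in $C_0$, and twisting along it extends $T_cT_b^{-1}$. The argument for $C_1$ is symmetric. The same holds for a bridge sphere, with the two tangle exteriors in place of $C_0$ and $C_1$.

We use two results of Ivanov \cite{Ivanov}.
\begin{enumerate}
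\item[(I1)] If $u=\prod_l T_{c_l}^{\pm1}$, where the curves $c_l$ are distinct and disjoint, then for all curves $d,d'$ and all integers $k$,
$$i(u^k(d),d')\ge(|k|-2)\sum_l i(d,c_l)\,i(c_l,d')-i(d,d').$$
In particular a curve fixed by a nonzero power of $u$ is disjoint from every $c_l$.
\item[(I2)] An infinite group of mapping classes with no finite orbit of curves contains a pseudo-Anosov element.
\end{enumerate}

\begin{lem}\label{lem_eta}
Let $W\subset S$ be a connected essential subsurface containing disjoint trivial handles $H_1,H_2$, with curves $a_1,b_1$ and $a_2,b_2$. Then $\G(M;S)$ contains an element supported in $W$ and pseudo-Anosov on $W$. It can be chosen to depend only on the topological type of $(W;a_1,b_1,a_2,b_2)$.
\end{lem}

\begin{proof}
Consider the group generated by the eyeglass twists in $W$ on the pairs $(a_1,b_2)$ and $(a_2,b_1)$. Suppose that a curve $d$ of $W$ has a finite orbit. By (I1) it is disjoint from all the curves involved in these twists.

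Let $\gamma$ be an embedded arc from $\partial H_1$ to $\partial H_2$ in $W^\circ=W\setminus\mathrm{int}(H_1\cup H_2)$. Extend it to join $a_1$ and $b_2$, and let $c$ be the third curve of this eyeglass. The curves $a_1,b_1,a_2,b_2,c$ fill a neighborhood of $H_1\cup\gamma\cup H_2$. Hence $d$ is a non-peripheral curve of $W^\circ$ disjoint from every such $\gamma$. This is impossible, because these arcs fill $W^\circ$. Now apply (I2).
\end{proof}

\subsection{A uniform criterion for pseudo-Anosov classes}
Let $\Sigma$ be a surface of finite type. Let $W\subsetneq\Sigma$ be a connected essential subsurface which is not an annulus or a pair of pants. A multicurve {\it cuts} $W$ if it cannot be isotoped off $W$. For multicurves $x,y$ that cut $W$, let $d_W(x,y)$ be the diameter of the union of their projections to the arc and curve graph of $W$. Two subsurfaces {\it overlap} if the boundary of each cuts the other. There is a constant $B\ge1$, independent of $\Sigma$, with the following properties; see \cite{Behrstock} and \cite[Section~5]{BBF}.
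\begin{enumerate}
\item[(P1)] If $x$ and $y$ are disjoint and cut $W$, then $d_W(x,y)\le B$.
\item[(P2)] If $W$ and $Z$ overlap and $x$ cuts both, then $d_W(x,\partial Z)\le B$ or $d_Z(x,\partial W)\le B$.
\item[(P3)] Given $x$ and $y$, only finitely many $W$ satisfy $d_W(x,y)>B$.
\end{enumerate}
Call a class $\eta$ supported in $W$ {\it large} if $d_W(x,\eta(x))\ge8B$ for every $x$ that cuts $W$. Every pseudo-Anosov class of $W$ has a large power \cite{MM}. We say that the {\it $R$-orbit of $W$ fills} if every curve of $\Sigma$ cuts $R^j(W)$ for some $j\in\Z$.

The next lemma is a version for subsurfaces of a theorem of Fathi on Dehn twists \cite{Fathi}. Its proof is a ping-pong argument of the kind used in \cite{CLM}. What matters to us is that $\eta$ does not depend on $\Sigma$ or $R$.

\begin{lem}\label{lem_pA}
Suppose that the $R$-orbit of $W$ fills, and let $\eta$ be a large class supported in $W$. Then $R$ or $\eta R$ is pseudo-Anosov.
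\end{lem}

\begin{proof}
If the subsurfaces $R^j(W)$ were pairwise equal or disjoint, then $\partial W$ would cut none of them. So there is a least $j\ge1$ such that $R^j(W)$ is not disjoint from $W$, and $R^j(W)\ne W$. These two subsurfaces are homeomorphic, so they are not nested, and therefore they overlap. Since $\eta$ is large, there is $\theta\in\{1,\eta\}$ such that
$$d_W(\partial R^{-j}(W),\theta(\partial R^j(W)))\ge4B.$$
Put $f=\theta R$ and $W_m=f^{jm}(W)$. Minimality of $j$ gives $W_{-1}=R^{-j}(W)$ and $W_1=\theta R^j(W)$. Thus consecutive $W_m$ overlap, and
\begin{equation}\label{eq_chain}
d_{W_m}(\partial W_{m-1},\partial W_{m+1})\ge4B\qquad(m\in\Z).
\end{equation}

Suppose that $x$ cuts $W_m$ and $d_{W_m}(x,\partial W_{m+1})>B$. By (P1), $x$ intersects $\partial W_{m+1}$, so it cuts $W_{m+1}$. By (P2), $d_{W_{m+1}}(x,\partial W_m)\le B$, and then $d_{W_{m+1}}(x,\partial W_{m+2})>B$ by (\ref{eq_chain}). Inductively,
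\begin{equation}\label{eq_propagate}
x\text{ cuts }W_l\text{ and }d_{W_l}(x,\partial W_{l-1})\le B\qquad\text{for all }l>m.
\end{equation}
The same holds with the order of the indices reversed.

If $f$ is not pseudo-Anosov, it has a finite orbit of curves. Some curve $d$ of this orbit cuts $W$. Otherwise the orbit would be preserved by $\theta$, hence by $R$, and its curves would cut no $R^l(W)$. By (\ref{eq_chain}), after reversing the indices if necessary, $d_{W_0}(d,\partial W_1)>B$. So (\ref{eq_propagate}) holds for $x=d$ and $l>0$. Since $d$ is periodic, it holds for all $l\in\Z$.

On the other hand, the reversed form of (\ref{eq_propagate}), started at $W_{-1}$, shows that $\partial W_0$ cuts $W_l$ and $d_{W_l}(\partial W_0,\partial W_{l+1})\le B$ for all $l<0$. In particular $W_l\ne W_0$ for $l<0$, so the $W_l$ are distinct. By (\ref{eq_chain}) we get $d_{W_l}(d,\partial W_0)\ge2B$ for all $l<0$. This contradicts (P3).
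\end{proof}

\subsection{An upper bound for dilatations}
We give our surfaces piecewise Riemannian length metrics. Punctures are replaced by small holes, so that the surfaces are compact.

\begin{lem}\label{lem_sparse}
Let $\sigma$ and $\theta$ be homeomorphisms, with $\theta$ supported in $W$ and $L'$-Lipschitz. Suppose that $W,\sigma(W),\dots,\sigma^{T-1}(W)$ are pairwise disjoint, and that $\sigma^j$ is $L$-Lipschitz for $|j|\le T$. If the class of $\theta\sigma$ is pseudo-Anosov, then
$$\log\lambda(\theta\sigma)\le\frac{3\log L+\log L'}{T}.$$
\end{lem}

\begin{proof}
We have $(\theta\sigma)^T=\bigl(\prod_{j=0}^{T-1}\sigma^j\theta\sigma^{-j}\bigr)\sigma^T$. The factors of the product are $L^2L'$-Lipschitz and have disjoint supports. So $(\theta\sigma)^T$ is $L^3L'$-Lipschitz. The dilatation is the exponential growth rate of the length of a curve under iteration \cite{FLP}, and the claim follows.
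\end{proof}

\subsection{Fixed point classes}\label{sub_nielsen}
Our reference is \cite{Jiang}. Let $\varphi$ be a self-map of a compact connected polyhedron, with a lift $\tilde\varphi$ to the universal cover. The projection of $\Fix(\tilde\varphi)$ is a {\it fixed point class}. It is identified with $\Fix(\tilde\varphi)/H$, where $H$ is the group of deck transformations commuting with $\tilde\varphi$. Its index is invariant under homotopies of $(\varphi,\tilde\varphi)$ and under homotopy equivalences. The indices of all classes sum to the Lefschetz number.

For an orientation-preserving homeomorphism of a closed surface of positive genus, every class has index at most $1$. This is classical for the torus and is due to Jiang--Guo \cite{JG} in higher genus. A fixed point of a pseudo-Anosov homeomorphism has index $1$ if its prongs are rotated, and negative index if each prong is preserved.

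\section{Proof of Proposition~\ref{prop_upper}}\label{sec_upper}

In this section ``bounded'' means bounded independently of $g$, and $g$ is large.

\subsection{The case $\chi(M)=0$}

By the Lickorish--Wallace theorem, $M$ is obtained from the exterior of a link in $S^3$ by Dehn filling some components. By Alexander's theorem we may take this link to be a closed braid on $q\ge2$ strands. Let $P$ be a disk with $q$ holes, and let $\psi:P\to P$ be a diffeomorphism representing the braid. Fix a metric on $P$ such that $\psi$ is an isometry on $\partial P$ and the identity on the outer boundary. For $n\ge1$ write
$$E=P\times\R\big/(x,t+2n)\sim(\psi(x),t).$$
Then $M$ is the union of $E$, a solid torus around the braid axis, the filling solid tori, and a collar of $\partial M$.

Divide the outer boundary of $P$ into two arcs $k_0$ and $k_1$. The solid torus around the axis is then the union of two balls $D^2\times k_0$ and $D^2\times k_1$. They meet in two {\it polar disks}, each with boundary circle $\R/2n\Z$. For $e=0,1$, let $X_e$ be the union of $D^2\times k_e$ and the collars of those tori of $\partial M$ which lie on side $e$ of the given splitting. Add the filling solid tori to $X_0$. This gives a $\psi$-invariant decomposition $\partial P=A_0\cup A_1$, where $A_e$ consists of $k_e$ and some inner circles, and $X_e$ meets $E$ along the suspension of $A_e$. Put
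$$C_e=X_e\cup\bigcup_{l\equiv e\ (\mathrm{mod}\ 2)}P\times[l,l+1],\qquad S_n=C_0\cap C_1.$$
The surface $S_n$ consists of the two polar disks, the $2n$ {\it pages} $P\times\{l\}$, and the {\it bands} $A_{1-e}\times[l,l+1]$ for $l\equiv e\pmod2$.

\begin{lem}\label{lem_pages}
$S_n$ is a Heegaard surface of $M$ of genus $nq$, and $S_{n+1}$ is a $q$-fold stabilization of $S_n$.
\end{lem}

\begin{proof}
Since $P$ is connected and both $A_e$ are nonempty, $P$ is obtained from a collar of $A_0$ by attaching only $1$-handles. Their number is $\chi(A_0)-\chi(P)=q$. Let $\beta_1,\dots,\beta_q$ be the cores, extended to end on $A_0$, and let $\alpha_1,\dots,\alpha_q$ be the cocores, which end on $A_1$. Dually, $P$ is obtained from a collar of $A_1$ by attaching $q$ handles. So $C_e$ is connected and is obtained from $X_e$ by attaching $nq$ $1$-handles. It is a compression body, and $\chi(C_e)=1-nq$ shows that the genus is $nq$.

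For $S_{n+1}$, consider the disks $\alpha_l\times[0,1]\subset C_0$ and $\beta_l\times[1,2]\subset C_1$. Their boundaries meet only in the page $P\times\{1\}$, where $\alpha_l\cap\beta_{l'}$ is one point if $l=l'$ and empty otherwise. Thus they form $q$ disjoint cancelling pairs. Destabilizing along them transfers $P\times[0,1]$ from $C_0$ to $C_1$, up to isotopy. After reparametrizing $t$, the result is $S_n$.
\end{proof}

Write $g=nq+m$, where $n$ is odd and $n\le m<n+2(q+1)$. We stabilize $S_n$ a further $m$ times, as follows.

Give every page the metric of $P$, using $0\le l<2n$, and give every band the product metric. Call the polar disks north and south. Make the south disk a Euclidean cone of radius $1$ over its boundary. Make the north disk the union of the flat cylinder $(\R/2n\Z)\times[0,3]$, attached along $y=0$, and such a cone attached along $y=3$. Replace the disks of radius $1/4$ centered at
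$$(t,y)=\Bigl(\frac12+\frac{2n}{m}j,\ 2\Bigr),\qquad j\in\Z/m\Z,$$
by copies of one fixed trivial handle. Denote the resulting surface by $S'$. By Lemma~\ref{lem_pages} it is the genus $g$ stabilization of $S_1$. So it is isotopic to $S_{(g)}$ for large $g$.

The translation $t\mapsto t+4$ of $E$ extends over $X_0$ and $X_1$. It gives an element of $\G(M;S_n)$ which rotates the polar disks. Isotope it on the north disk so that on the cylinder it becomes
$$(t,y)\mapsto(t+a(y),y).$$
Here $a(0)=4$, $a(y)=4n/m$ for $y\ge1$, and $a$ is affine on $[0,1]$. On the north cone use the corresponding rotation. This map moves each stabilizing disk rigidly by two places, so it induces $R\in\G(M;S')$.

Let $W$ be the part of the pages, the bands and the cylinder with $-1/4\le t\le13/4$. It is a connected essential subsurface. It contains four pages and, since $m/n\to1$, exactly two consecutive trivial handles of the north disk.

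\begin{lem}\label{lem_fill1}
The $R$-orbit of $W$ fills $S'$.
\end{lem}

\begin{proof}
Let $Y$ be the complement in $S'$ of the stabilized north disk. Since $n$ is odd, $4$ generates the even residues modulo $2n$. So any two consecutive pages, with the bands between them, lie in some $R^j(W)$. Each of the $m$ trivial handles also lies in some $R^j(W)$.

Suppose that a curve $d$ cuts no $R^j(W)$. Let $\mathcal T$ be the tree dual to the lifts of $d$ to the universal cover. Recall that $d$ fails to cut a connected essential subsurface exactly when the fundamental group of that subsurface fixes a vertex of $\mathcal T$. If the group is non-abelian, this vertex is unique. So each lift of a page determines a vertex of $\mathcal T$. Two lifted pages joined by a lifted band lie in one lift of some $R^j(W)$, and therefore determine the same vertex. All the lifted pages in one lift of $Y$ are connected by such bands. Hence $\pi_1(Y)$ fixes a vertex, and $d$ does not cut $Y$.

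Thus $d$ lies in the planar surface between $Y$ and the $m$ handles, and it separates $S'$. Each $R^j(W)$ lies on one side of $d$ and contains a page. So $Y$ and all the handles lie on the same side. The other side is a disk, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_upper}(1)]
The geometry of $W$ depends on $g$ only through the spacing $2n/m$ of its two handles, which tends to $2$. So $W$, with its handles, is uniformly bi-Lipschitz to a fixed model. Apply Lemma~\ref{lem_eta} to this model and take a power. We obtain a large element $\eta\in\G(M;S')$ supported in $W$, with bounded Lipschitz constant. By Lemmas~\ref{lem_pA} and \ref{lem_fill1}, $\theta R$ is pseudo-Anosov for some $\theta\in\{1,\eta\}$.

Put $T=\lfloor n/2\rfloor$. The width of $W$ is $7/2$, and $7/2<a(y)\le4$. So the $R^j(W)$ with $0\le j<T$ are pairwise disjoint. Now let $|j|\le T$. On each page, $R^j$ is an isometry or a copy of $\psi^{\pm1}$. On the bands, the cones and the handles it is an isometry. On the cylinder it is a shear, and
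$$|j\,a'(y)|\le\frac n2\cdot\frac{4(m-n)}{m}\le4(q+1).$$
Hence $R^j$ has bounded Lipschitz constant. Since $T\asymp g$, Lemma~\ref{lem_sparse} gives $\log\lambda(\theta R)\le c/g$.
\end{proof}

\subsection{The case $\chi(M)<0$}

The genus $g_0$ of $S$ is now at least $2$. Put $m=g-g_0$. Divide each boundary circle of the flat cylinder $(\R/\Z)\times[-2,2]$ into $2g_0-1$ equal intervals. Glue the top intervals to the bottom intervals by translations, in reverse order. The result is a translation surface of genus $g_0$ with one cone point, which we identify with $S$. Put $A=(\R/\Z)\times[-1,1]$, with boundary curves $e_\pm$.

Directions of irrational slope are minimal on $S$. So there is an embedded straight segment $\alpha$ that avoids the cone point and has the following properties. It crosses the core $y=0$ at points $z_1,\dots,z_k$, in this order. If $\alpha_l$ is the subsegment from $z_l$ to $z_{l+1}$, then each glued interval is crossed by some $\alpha_l$. Each $\alpha_l$ crosses $e_+$ once and $e_-$ once, and together the $\alpha_l$ cut $S\setminus A$ into disks. Note that $k\ge4$.

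Choose $\epsilon>0$ so that the horizontal translates of $\alpha$ by amounts in $[-2\epsilon,2\epsilon]$ are pairwise disjoint and avoid a neighborhood $U$ of the cone point. We take $U$ disjoint from $A$. Let $\varphi_s$ be the flow of a smooth horizontal vector field which equals $\partial/\partial x$ outside $U$ and vanishes near the cone point. All these choices are independent of $m$.

Stabilize $S$ at the $m$ points $p_j=(j/m,0)$. Use disks whose radius is a small fixed multiple of $1/m$, and rescaled copies of one trivial handle. This gives $S_{(g)}$, and $\varphi_{1/m}$ induces $R\in\G(M;S_{(g)})$.

Push $\alpha$ horizontally by at most $1/m$, keeping it straight near each $z_l$, so that every $z_l$ becomes one of the $p_j$. Let $W$ be the strip of horizontal width $2/(3m)$ about the new $\alpha$, including the $k$ trivial handles on it. Thus $W$ is a disk with $k$ trivial handles.

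\begin{lem}\label{lem_fill2}
The $R$-orbit of $W$ fills $S_{(g)}$.
\end{lem}

\begin{proof}
Deform the vector field, without changing it on $A$, to a horizontal field supported in the open cylinder. This shows that $R^m$ is isotopic to a product of opposite Dehn twists about $e_+$ and $e_-$. Let $w\subset W$ be the curve surrounding $\alpha_1$ and the handles at its two ends. The arc $\alpha_1$ has algebraic intersection $\pm1$ with each of $e_\pm$, so $i(w,e_\pm)>0$.

Suppose that a curve $d$ cuts no $R^j(W)$. Then $i(R^{mj}(d),w)=0$ for all $j$, and (I1) shows that $d$ is disjoint from $e_\pm$. Also, $d$ is disjoint from all the handles and is not the boundary of one. So we may regard $d$ as a curve in $S\setminus\{p_j\}$ which is disjoint from $e_\pm$ and from every arc $R^j(\alpha_l)$. Realize all of these as geodesics in a hyperbolic metric.

The $\alpha_l$ cross $e_\pm$ and cut $S\setminus A$ into disks, so $d$ lies in the interior of $A$. Every puncture is joined within $A$ to $e_+$, and also to $e_-$, by segments of the arcs $R^j(\alpha_l)$. Hence all the punctures and both boundary curves of $A$ lie on one side of $d$. This is a contradiction.
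\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_upper}(2)]
The subsurface $W$, with its handles, is $O(m)$-bi-Lipschitz to a fixed model. So Lemma~\ref{lem_eta} gives a large element $\eta\in\G(M;S_{(g)})$ which is supported in $W$ and is $O(m^2)$-Lipschitz. By Lemmas~\ref{lem_pA} and \ref{lem_fill2}, $\theta R$ is pseudo-Anosov for some $\theta\in\{1,\eta\}$.

Put $T=\lfloor\epsilon m\rfloor$. The $R^j(W)$ with $0\le j<T$ are pairwise disjoint. For $|j|\le T$ the map $R^j$ has bounded Lipschitz constant, because it is induced by $\varphi_s$ with $|s|\le\epsilon$. Lemma~\ref{lem_sparse} gives $\log\lambda(\theta R)=O((\log m)/m)$.
\end{proof}

\section{Proof of Proposition~\ref{prop_lower}}\label{sec_lower}

The main step is the following forcing lemma. The count on a tree in its proof is in the spirit of Jiang's index bounds for maps of graphs \cite{Jiang2}.

\begin{lem}\label{lem_force}
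Let $G$ be an orientation-preserving diffeomorphism of a compression body $C$ which preserves $\partial_+C$. Suppose that $G$ has a fixed point class of negative index on some invariant component of $\partial_-C$. Then $G|_{\partial_+C}$ has a fixed point class of negative index.
\end{lem}

\begin{proof}
Let $\tilde G$ be a lift to the universal cover $\tilde C$ whose fixed point class $\mathbf F$ contains the given class. Write $\ind(G)$ and $\ind(G^{-1})$ for the indices of $\mathbf F$ under $G$ and $G^{-1}$. Write $I_\pm$ for the index of $\mathbf F\cap\partial_\pm C$ under $G|_{\partial_\pm C}$. The set $\mathbf F\cap\partial_\pm C$ is a union of fixed point classes of the restriction, so it suffices to prove that $I_+<0$. All four numbers are invariant under isotopies of $G$, with $\tilde G$ following along.

\smallskip
{\it Step 1: duality.} Isotope $G$ so that its fixed points on $\partial C$ are nondegenerate and it has the form $(x,t)\mapsto(G(x),t/2)$ near $\partial C$ in a collar. By a further perturbation, make the interior fixed points nondegenerate. Since the dimension is $3$, an interior fixed point has opposite indices for $G$ and $G^{-1}$. At a boundary fixed point, the index of $G$ equals that of $G|_{\partial C}$, because the normal direction is contracted. The index of $G^{-1}$ there is $0$, because the normal direction of a half-space is expanded. Therefore
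\begin{equation}\label{eq_duality}
I_++I_-=\ind(G)+\ind(G^{-1}).
\end{equation}

\smallskip
{\it Step 2: a count on a tree.} Let $v_1,\dots,v_r$ be the nonempty fixed point classes of $G|_{\partial_-C}$ contained in $\mathbf F$. Number them so that $\ind(v_1)<0$. We claim that
\begin{equation}\label{eq_tree}
\ind(G)\le I_-+1-r.
\end{equation}

The compression body deformation retracts to a complex $X$ formed by attaching finitely many arcs to $\partial_-C$ at distinct points. Choose these points so that $G$ sends none of them to any of them. Composing $G$ with the retraction gives $\varphi:X\to X$, equal to $G$ on $\partial_-C$. Let $\tilde\varphi$ be the lift corresponding to $\tilde G$. Its fixed point class has index $\ind(G)$.

The universal cover $\tilde X$ consists of planes, which cover the components of $\partial_-C$, joined by arcs. Collapsing the planes gives a tree $\mathcal T$, whose vertices are permuted by $\tilde G$. Let $H$ be the group of deck transformations commuting with $\tilde G$, or equivalently with $\tilde\varphi$. It acts on $\mathcal T$ without inversions and freely on the edges. The classes $v_1,\dots,v_r$ correspond bijectively to the $H$-orbits of planes that contain a fixed point. Near such a point $X$ is a surface, so these classes contribute $I_-$ to $\ind(G)$.

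Let $e$ be an arc of $\tilde X$, and let $v$ be a vertex of $e$. Call $e$ {\it outgoing at $v$} if it separates $v$ from $\tilde G(v)$ in $\mathcal T$. A vertex fixed by $\tilde G$ has no outgoing edge, and any other vertex has exactly one. This structure is $H$-invariant.

Retract $\tilde X$ onto $e$ by collapsing the two sides of $e$ to its endpoints. Then $\tilde\varphi$ gives a self-map of the interval $e$, with Lefschetz number $1$. It is constant near each endpoint. An endpoint is fixed, with index $1$, exactly when $e$ is not outgoing there. Hence the fixed points of $\tilde\varphi$ in the interior of $e$ have total index
$$\iota(e)=-1+\#\{\text{ends at which $e$ is outgoing}\}.$$

The fixed point class of $\tilde\varphi$ is compact. So there is a finite connected subgraph $\Gamma$ of $\mathcal T/H$ containing the $r$ vertices above and every edge that carries a fixed point. Let $V$ and $N$ be its numbers of vertices and edges. Each vertex has at most one outgoing end, and the $r$ vertices have none. Therefore
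$$\ind(G)-I_-=\sum_{e\subset\Gamma}\iota(e)\le-N+(V-r)\le1-r.$$
This proves (\ref{eq_tree}).

\smallskip
{\it Step 3: conclusion.} The same argument applies to $G^{-1}$, with the same classes $v_l$. Their indices are unchanged, since a nondegenerate fixed point of an orientation-preserving surface diffeomorphism has the same index under the inverse. So (\ref{eq_tree}) also holds for $\ind(G^{-1})$. Now (\ref{eq_duality}) gives
$$I_+\le I_-+2-2r=\ind(v_1)+\sum_{l=2}^r(\ind(v_l)-2).$$
By Section~\ref{sub_nielsen}, $\ind(v_l)\le1$ for every $l$. Hence $I_+\le\ind(v_1)<0$.
\end{proof}

The passage from a fixed point of negative index to a logarithmic bound is due to Tsai \cite{Tsai}. We include the short argument.

\begin{proof}[Proof of Proposition~\ref{prop_lower}]
Let $G$ be a diffeomorphism of $C$ extending $\phi$, and let $F$ be the component of $\partial_-C$ of genus $h$. Some power $G^j$ with $1\le j\le s$ preserves $F$. Let $\mu_1,\dots,\mu_{2h}$ be its eigenvalues on $H_1(F)$; their product is $1$. By Dirichlet's theorem there is $l$ with $1\le l\le12^{2h}$ such that every $\mu_\nu^l$ has argument in $[-\pi/6,\pi/6]$. By the inequality of arithmetic and geometric means,
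$$\sum_\nu\mu_\nu^l\ge\frac{\sqrt3}{2}\sum_\nu|\mu_\nu|^l\ge\sqrt3\,h>2.$$
Put $k=jl$. Then $G^k|_F$ has negative Lefschetz number, and so it has a fixed point class of negative index. Let $\Phi$ be the pseudo-Anosov representative of $\phi$. By Lemma~\ref{lem_force} and homotopy invariance, $\Phi^k$ has a fixed point $x$ of negative index. Thus $\Phi^k$ preserves every sector at $x$ between adjacent stable and unstable prongs.

Take a Markov partition for $\Phi$ with $N\le18g-18$ rectangles; see \cite{BH,Tsai}. Let $Q$ be the transition matrix of $\Phi^k$. It is irreducible, with spectral radius $\lambda(\phi)^k$. Near $x$, each sector lies in a single rectangle. That rectangle overlaps its image under $\Phi^k$, so $Q$ has a nonzero diagonal entry.

In the directed graph of $Q$, one can travel from any vertex to this loop, and from the loop to any vertex, in fewer than $N$ steps each. Hence all entries of $Q^{2N}$ are positive, and $\lambda(\phi)^{2Nk}\ge N$. If $N=1$, we have instead $\lambda(\phi)^k\ge2$. In either case
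$$\log\lambda(\phi)\ge\frac1{2k}\cdot\frac{\log(18g-18)}{18g-18},$$
and $k\le s\cdot12^{2h}$.
\end{proof}

\section{Proof of Theorem~\ref{thm_knot}}\label{sec_knot}

The lower bound is (\ref{eq_Penner}). For the upper bound we present $K$ as a closed braid on $q\ge2$ strands and let the bridges travel along it.

\subsection{The bridge sphere}
For large $n$, write $n=n_1+\dots+n_q$ with $n_1$ odd and all differences $n_y-n_{y'}$ bounded. Put $L=2n_1$. Our sphere is the flat cylinder $(\R/L\Z)\times[0,q+1]$ with both ends coned off.

Let $N(y)$ be a piecewise affine function with bounded slope and bounded $|N(y)-L|$. We require that it equals $L$ at $y=0$ and $y=q+1$, and equals $2n_j$ for $|y-j|\le1/4$, where $j=1,\dots,q$. Let $h_y:\R/N(y)\Z\to\R/L\Z$ be the identity on $[-L/4,L/4]$ and affine on the complementary arc. The punctures are the points $(h_y(u),y)$ with $u\in\Z$ and $y=1,\dots,q$. Thus {\it row} $y$ has $2n_y$ punctures. We replace them by small congruent square holes in the coordinates $(u,y)$. Define
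$$\sigma(h_y(u),y)=(h_y(u+4),y),$$
and extend $\sigma$ by rotations over the cones. The coordinates $(u,y)$ are uniformly bi-Lipschitz for $|u|\le2L$. So the maps $\sigma^j$ with $|j|\le L/4$ have bounded Lipschitz constants.

In each row, join the punctures $u$ and $u+1$ by a horizontal {\it edge}. Call it {\it upper} if $u$ is even and {\it lower} if $u$ is odd. For $|l|<L/4$, the punctures with $u=l$ form {\it column} $l$, which lies in the disk
$$D_l=[l-\tfrac14,l+\tfrac14]\times[\tfrac12,q+\tfrac12].$$
Let $\beta_0$ be a fixed Lipschitz homeomorphism supported in $D_0$. Replace the $q$ lower edges between columns $-1$ and $0$ by their images under $\beta_0$. Then push the upper edges above the sphere and the lower edges below it. This gives a link in $n$-bridge position.

The arcs between two adjacent columns are the strands of a tube $D^2\times[0,1]$ that arches from $D_l$ to $D_{l+1}$. Its ends are identified by the reflection $\rho_l$ in the line $x=l+1/2$. When all $n_y$ are equal, these tubes form an unknotted solid torus, and the link is the closed braid determined by $\beta_0$. Increasing one $n_y$ by $1$ is a perturbation. So we may choose $\beta_0$ such that the link is $K$, and then all our bridge spheres are perturbations of a fixed one. By Section~\ref{sub_heegaard}, for large $n$ our sphere is equivalent to $S_{(n)}$.

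\subsection{Moving the bridges}
Put $\beta_{l+1}=\rho_l\beta_l\rho_l$, so that $\beta_4$ is the translate of $\beta_0$ by $4$. The map $\beta_l\beta_{l+1}$ preserves the tangle formed by the straight edges between columns $l$ and $l+1$. Indeed, it extends over the tube as a product, and by the identity elsewhere on that side of the sphere. Define
$$R=\psi\sigma,\qquad\psi=\beta_0\beta_1\beta_2\beta_3.$$

The map $\sigma$ carries the twisted edges to edges between columns $3$ and $4$, twisted by $\beta_4$. Now apply $\psi$. On the upper side, $\beta_0\beta_1$ and $\beta_2\beta_3$ preserve their tangles. On the lower side, $\beta_1\beta_2$ preserves its tangle. The map $\beta_3$ restores the straight tangle between columns $3$ and $4$, and $\beta_0$ restores the twist between columns $-1$ and $0$. Hence $R\in\G(K;S_{(n)})$. It moves every puncture four steps forward along $K$.

Let $W=[-1/3,10/3]\times[1/3,q+2/3]$. This disk contains columns $0,1,2,3$ and the support of $\psi$.

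\begin{lem}\label{lem_fill3}
The $R$-orbit of $W$ fills.
\end{lem}

\begin{proof}
Label the punctures by $\Z/2n\Z$ in order along $K$, starting at column $0$ of row $1$. Then $W$ contains $0,1,2,3$ and $2n_1,\dots,2n_1+3$, and $R$ adds $4$ to each label. So every puncture lies in some $R^j(W)$. Put $j_0=(n_1-1)/2$. Then $W$ shares punctures with both $R^{j_0}(W)$ and $R^{j_0+1}(W)$.

Suppose that a curve $d$ cuts no $R^j(W)$. Each $R^j(W)$ then lies on one side of $d$. This side is unchanged when $j$ increases by $j_0$ or by $j_0+1$, so it is independent of $j$. All the punctures are therefore on one side of $d$, a contradiction.
\end{proof}

\begin{lem}\label{lem_eta2}
The group $\G(K;S_{(n)})$ contains an element, independent of $n$, which is supported in $W$ and is pseudo-Anosov on $W$.
\end{lem}

\begin{proof}
In each row, $W$ contains two upper edges and one lower edge. The curve surrounding an edge bounds a disk in the corresponding tangle exterior. Consider the group generated by the eyeglass twists in $W$ on an upper edge and a lower edge in different rows.

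By (I1), a curve $d$ of $W$ with a finite orbit is disjoint from all the curves of these eyeglasses. In each row, the three curves around the edges fill a disk containing the four punctures of that row. So $d$ encloses some but not all of the rows, and splits none. Take an eyeglass on a row inside $d$ and a row outside $d$. Its third curve encloses exactly two punctures of each of these rows. The disks bounded by this curve and by $d$ can be neither disjoint nor nested, so the two curves intersect. This is a contradiction, and (I2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_knot}]
Let $\eta$ be a large power of the element in Lemma~\ref{lem_eta2}. By Lemmas~\ref{lem_pA} and \ref{lem_fill3}, one of $\psi\sigma$ and $\eta\psi\sigma$ is pseudo-Anosov. The maps $\psi$ and $\eta\psi$ are supported in $W$ and do not depend on $n$. Put $T=\lfloor L/20\rfloor$. The $\sigma^j(W)$ with $0\le j<T$ are disjoint translates of $W$, and $T\asymp n$. Lemma~\ref{lem_sparse} bounds the entropy by a constant times $1/n$.
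\end{proof}

We close with a question about the constants. If $M$ is closed and hyperbolic with no nontrivial isometry, then every Goeritz element fixes a subspace of $H^1(S_{(g)};\R)$ of dimension $b_1(M)$. By Agol--Leininger--Margalit \cite{ALM}, the quantity $g\log\delta(\G(M;S_{(g)}))$ is then at least a universal constant times $b_1(M)+1$.

\begin{ques}
For such $M$, is $\liminf_{g\to\infty}g\log\delta(\G(M;S_{(g)}))$ bounded below by a universal constant times the volume of $M$?
\end{ques}

\end{document}
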